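\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\exh}{\operatorname{ex}_{\mathrm{hom}}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Hypergraphs accumulate at one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conlon and Sch\"ulke that the
Tur\'an densities of single $k$-uniform hypergraphs accumulate in $[0,1)$
whenever $k\geq 3$. The proof shows that $1/2$ is an accumulation point in
each of these uniformities.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a finite set $V(H)$ of vertices together with a
collection of $k$-element subsets of $V(H)$, its edges, whose number we
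denote by $e(H)$. For a $k$-graph $F$, write $\ex(n,F)$ for the largest
value of $e(H)$ among $n$-vertex $k$-graphs $H$ with no copy of $F$. As
Katona, Nemetz and Simonovits~\cite{KNS} observed, the ratio
$\ex(n,F)/\binom nk$ does not increase with $n$. Its limit $\pi(F)$ is the
\emph{Tur\'an density} of $F$. The density of a family is defined in the
same way, by forbidding all of its members.

Our subject is the set $\Pi^{(k)}=\{\pi(F):F\text{ is a }k\text{-graph}\}$.
The Erd\H{o}s--Stone--Simonovits theorem~\cite{ESi,ESt} gives
$\Pi^{(2)}=\{0,1/2,2/3,\dots\}$, a set which accumulates only at $1$. For
$k\geq3$, the densities of families behave very differently. Frankl and
R\"odl~\cite{FR} proved that they are not well-ordered, Pikhurko~\cite{P}
that there are continuum many of them, and Liu and Pikhurko~\cite{LP} that
they fill an interval.

For single $k$-graphs, an accumulation point below $1$ was first found by
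Conlon and Sch\"ulke~\cite{CS1}. They obtained one for each $k\geq3$ and
identified it as $1/2$ when $k=3$. They later ran their argument on more
elaborate hypergraphs to get infinitely many such points~\cite{CS2}. Ai,
Ding, Liu and Yang~\cite{ADLY} reached the same conclusion by another route,
which takes the result of~\cite{CS1} as its input. For sufficiently large
$k$, Chen and Liu have shown that $\Pi^{(k)}$ is even dense in $[k!/k^k,1]$
(see the account in~\cite[Section~1]{XY}). Here we give an elementary
argument that produces the same explicit point in all uniformities.

\begin{theorem}\label{thm:short}
The number $1/2$ is an accumulation point of $\Pi^{(k)}$ for all $k\geq3$.
\end{theorem}

More precisely, we approximate $1/2$ from both sides.

\begin{theorem}\label{thm:main}
Let $k\geq3$ be an integer.
\begin{enumerate}
\item\label{it:below} There are $k$-graphs $F_1,F_2,\dots$ whose Tur\'an
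densities are all strictly smaller than $1/2$ and converge to $1/2$.
\item\label{it:above} There are $k$-graphs $G_\varepsilon$, one for each
$\varepsilon>0$, such that $1/2\leq\pi(G_\varepsilon)\leq1/2+\varepsilon$
and $\pi(\{G_{1/n}:n\in\N\})=1/2$.
\end{enumerate}
\end{theorem}

The main theorem of Conlon and Sch\"ulke~\cite[Theorem~1.2]{CS1} consists of
these two statements with $1/2$ replaced by some $\alpha^{(k)}$ satisfying
$\alpha^{(k)}\leq\frac{k-2}{k-1}$ and $\alpha^{(3)}=1/2$. Since
$1/2\leq\frac{k-2}{k-1}$, it follows in full from Theorem~\ref{thm:main}.

In~\cite{CS1}, the number $\alpha^{(k)}$ is the limit of the densities of
hypergraphs called ladders. These densities are shown to increase strictly by
locating a suitable set of linear size in an unknown extremal hypergraph and
inserting new edges there. A separate embedding argument is then needed to
bound the limit. We instead build hypergraphs out of a triangle by attaching
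cones, so that the limit is supplied from the outset by Mantel's theorem. No
extremal hypergraph has to be improved: the upper bounds come from deleting
vertices one at a time, and strictness is inherited from a single $3$-graph
on four vertices. As our hypergraphs are not ladders, we do not determine the
limiting density of ladders for $k\geq4$.

Several ingredients are borrowed. For $k=3$, our lower bound construction is
essentially that of DeBiasio and Jiang~\cite{DJ}, which is also used
in~\cite{CS1}. Raising the uniformity by means of vertex orderings with
$F$-free forward links appears, for degree versions of the Tur\'an density,
in work of Gao, Pikhurko, Rong and Sun~\cite[Section~5]{GPRS} and of Xiao and
Yang~\cite[Lemma~2.2]{XY}. Our proof of~\eqref{it:above} is a version of the
product argument in~\cite[Section~2]{XY}, which is credited there to Ding,
Lamaison, Liu, Wang and Yang. Tree-like forbidden hypergraphs of a different
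kind occur in~\cite{ADLY}. The main new step is the proof of the strict
inequality in~\eqref{it:below}.

\section{Preliminaries}

For $k$-graphs $F$ and $H$, we write $F\to H$ if there is a
\emph{homomorphism} from $F$ to $H$, that is, a map $V(F)\to V(H)$ taking
every edge onto an edge. Let $\exh(n,F)$ be the largest value of $e(H)$ among
$n$-vertex $k$-graphs $H$ with $F\not\to H$. Apart from Mantel's
theorem~\cite{M}, in the form $\pi(K_3)=1/2$, the only result we quote is the
following standard one (see~\cite[Section~2]{K}).

\begin{theorem}[Supersaturation]\label{thm:hom}
If $F$ is a $k$-graph with at least one edge, then $\exh(n,F)/\binom nk$ is
non-increasing for $n\geq k$ and tends to $\pi(F)$.
\end{theorem}

The \emph{link} $L_H(v)$ of a vertex $v$ in a $k$-graph $H$ is the
$(k-1)$-graph on $V(H)\setminus\{v\}$ formed by the sets $e$ for which
$e\cup\{v\}$ is an edge of $H$. Let $F$ be a $(k-1)$-graph with at least one
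edge. Suppose that an $n$-vertex $k$-graph $H$ can be reduced to its induced
subgraph $H[X]$ by deleting vertices one at a time, each of which has an
$F$-free link when it is deleted. The deletion that leaves $j$ vertices
destroys at most $\ex(j,F)$ edges, so
\begin{equation}\label{eq:delete}
e(H)-e(H[X])\leq\sum_{j=|X|}^{n-1}\ex(j,F)
=\pi(F)\left(\binom nk-\binom{|X|}k\right)+o(n^k).
\end{equation}
The error term is at most
$\sum_{j<n}\big|\ex(j,F)-\pi(F)\binom j{k-1}\big|$, which depends only on $F$
and $n$.

\section{Proof of Theorem~\ref{thm:main}}

All our lower bounds come from one construction. For $k\geq2$, let
$C_n^{(k)}$ be the $k$-graph on $[n]=\{1,\dots,n\}$ whose edges are the
$k$-sets whose two smallest elements have different parities. Adding $1$ to
the smallest element maps the non-edges injectively to edges, so
$e(C_n^{(k)})\geq\frac12\binom nk$. The graph $C_n^{(2)}$ is bipartite, so
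$K_3\not\to C_n^{(2)}$. For $k\geq3$, removing the largest element from an
edge of $C_n^{(k)}$ leaves an edge of $C_n^{(k-1)}$. Consequently,
\begin{equation}\label{eq:max}
\text{if a homomorphism $G\to C_n^{(k)}$ attains its maximum at $v$,
then $L_G(v)\to C_n^{(k-1)}$.}
\end{equation}

We prove the two statements of the theorem in turn. In both cases, we start
from $K_3$ and raise the uniformity one step at a time. Throughout, $k\geq3$
and $F$ denotes a $(k-1)$-graph with at least one edge.

\subsection{Part I}

To \emph{attach a cone over $F$} at a vertex $v$ is to take a copy of $F$ on
new vertices and add the edge $e\cup\{v\}$ for every edge $e$ of this copy.
Define $k$-graphs $T_\ell=T_\ell(F)$ by letting $T_0$ be a single vertex and
obtaining $T_{\ell+1}$ from $T_\ell$ by attaching a cone over $F$ at every
vertex of $T_\ell$. We claim that, for all $\ell\geq1$,
\begin{enumerate}
\item[(a)] if $F\not\to C_\ell^{(k-1)}$, then $T_\ell\not\to C_\ell^{(k)}$;
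\item[(b)] $\pi(T_\ell)\leq\pi(F)$, with strict inequality if
$\pi(T_1)<\pi(F)$.
\end{enumerate}

For (a), suppose that $\varphi\colon T_\ell\to C_\ell^{(k)}$ is a
homomorphism and let $0\leq i<\ell$. In $T_{i+1}$, the link of every vertex
of $T_i$ contains $F$. By~\eqref{eq:max}, the maximum of $\varphi$ on
$T_{i+1}$ is therefore not attained on $T_i$. The maxima of $\varphi$ on
$T_0,\dots,T_\ell$ are thus $\ell+1$ distinct elements of $[\ell]$, which is
impossible.

We prove (b) by induction on $\ell$. All links of a $T_1$-free $k$-graph are
$F$-free, so the case $\ell=1$ follows from~\eqref{eq:delete} with
$X=\emptyset$. For the induction step, take for each $n$ an $n$-vertex
$k$-graph $H$ with $T_{\ell+1}\not\to H$ and $e(H)=\exh(n,T_{\ell+1})$, and
set
\[
X=\{v\in V(H):F\to L_H(v)\}.
\]
By Theorem~\ref{thm:hom}, $e(H)/\binom nk$ tends to $\pi(T_{\ell+1})$. Pass
to a subsequence along which $|X|/n$ has a limit $x$. If $x=0$, then only
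$o(n^k)$ edges meet $X$. Since $H-X$ is $T_1$-free, this gives
\[
\pi(T_{\ell+1})\leq\pi(T_1).
\]
Suppose instead that $x>0$. By the definition of $X$, a homomorphism
$T_\ell\to H[X]$ would extend, cone by cone, to a homomorphism
$T_{\ell+1}\to H$. Hence $T_\ell\not\to H[X]$. Bounding $e(H[X])$ by
Theorem~\ref{thm:hom} and the number of remaining edges
by~\eqref{eq:delete}, we get
\[
\pi(T_{\ell+1})\leq x^k\pi(T_\ell)+(1-x^k)\pi(F).
\]
In either case, both assertions of (b) pass to $\ell+1$.

For $F=K_3$, the hypothesis $\pi(T_1)<\pi(F)$ holds by de Caen's
bound~\cite{dC}, whose short proof we recall. Here $T_1$ is the $3$-graph
with three edges on four vertices. Consider a $T_1$-free $3$-graph with $n$
vertices and $m$ edges, and let $d(ab)$ be the number of edges containing the
pair $ab$. If $abc$ is an edge, then no vertex forms an edge with two of its
three pairs, so $d(ab)+d(bc)+d(ac)\leq n$. Summing over the edges and using
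convexity, we find
\[
mn\geq\sum_{ab}d(ab)^2\geq(3m)^2\Big/\binom n2 .
\]
Thus $m\leq n^3/18$ and $\pi(T_1(K_3))\leq1/3<\pi(K_3)$.

Now put $F_n^{(2)}=K_3$ and $F_n^{(k)}=T_n(F_n^{(k-1)})$ for $k\geq3$. By (a)
and induction on $k$, we have $F_n^{(k)}\not\to C_n^{(k)}$, so all blow-ups
of $C_n^{(k)}$ are $F_n^{(k)}$-free. Taking balanced blow-ups for the lower
bound and using (b) for the upper bounds, we conclude that
\[
\frac12\binom nk\frac{k!}{n^k}\leq\pi(F_n^{(k)})\leq\dots\leq\pi(F_n^{(3)})
<\pi(K_3)=\frac12 .
\]
The left-hand side tends to $1/2$ as $n\to\infty$. This
proves~\eqref{it:below}, and with it Theorem~\ref{thm:short}.

\subsection{Part II}

Call a $k$-graph $G$ with at least one vertex \emph{$F$-rich} if
$F\to L_G(v)$ for all $v\in V(G)$. We claim that, for every $\delta>0$, some
$F$-rich $k$-graph $G$ satisfies $\pi(G)\leq\pi(F)+\delta$.

Let $t>|V(F)|$ and list all $F$-rich $k$-graphs $H_1,\dots,H_s$ whose vertex
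sets are subsets of $[t]$. The complete $k$-graph on $[t]$ is among them. Let
$G$ be their product, the $k$-graph on $V(H_1)\times\dots\times V(H_s)$ in
which a $k$-set is an edge if it projects onto an edge of every $H_i$. Then
$G\to H_i$ for each $i$. Moreover, $G$ is $F$-rich, since homomorphisms
$\varphi_i\colon F\to L_{H_i}(v_i)$ combine into a homomorphism
$(\varphi_1,\dots,\varphi_s)$ from $F$ to the link of $(v_1,\dots,v_s)$.

If $H$ is a $k$-graph on $[t]$ with $G\not\to H$, then no induced subgraph of
$H$ is on our list. Every induced subgraph with at least one vertex therefore
has a vertex with an $F$-free link, and~\eqref{eq:delete} applies to $H$ with
$X=\emptyset$. Together with Theorem~\ref{thm:hom}, this yields
\[
\pi(G)\leq\exh(t,G)\Big/\binom tk\leq\pi(F)+o(1),
\]
where the error term depends only on $F$ and $t$. Taking $t$ large proves the
claim.

Given $\varepsilon>0$, start from $K_3$ and apply the claim $k-2$ times with
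$\delta=\varepsilon/(k-2)$, each time to the hypergraph just obtained. The
result is a $k$-graph $G_\varepsilon$ with
$\pi(G_\varepsilon)\leq1/2+\varepsilon$. By~\eqref{eq:max}, an $F$-rich
$k$-graph can map to $C_n^{(k)}$ only if $F\to C_n^{(k-1)}$. As
$K_3\not\to C_n^{(2)}$, applying this at each step shows that
$G_\varepsilon\not\to C_n^{(k)}$ for all $n$ and $\varepsilon$. So the
$k$-graphs $C_n^{(k)}$, which have density at least $1/2$, avoid all the
$G_\varepsilon$ simultaneously. Hence $\pi(G_\varepsilon)\geq1/2$ for every
$\varepsilon>0$ and
\[
\frac12\leq\pi(\{G_{1/n}:n\in\N\})\leq\inf_{n\in\N}\pi(G_{1/n})=\frac12,
\]
which proves~\eqref{it:above}. \qed

\end{document}
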